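\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\setlist{itemsep=0mm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\then}{\mathbin{\supset}}
\newcommand{\nec}{\mathop{\Box}}
\newcommand{\pos}{\mathop{\Diamond}}
\newcommand{\necN}{\mathop{\Box_{\mathbb{N}}}}
\newcommand{\posN}{\mathop{\Diamond_{\mathbb{N}}}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\C}{\mathsf{C}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\STT}{\mathsf{STT}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
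\newcommand{\NN}{\mathrm{NN}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Rigid}{\mathrm{Rigid}}

\title{Mathematical Contingency in Higher-Order Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodsell showed that, in higher-order modal logic, a modest completeness assumption makes every truth of first-order arithmetic necessary. Bacon has used the same logic to develop the view that the continuum hypothesis is contingent and that every partial order could have had a generic filter, but he left the consistency of this view unproved. Is it consistent? If so, where does the necessity of mathematics give out? We answer both questions. Relative to an inaccessible cardinal, the view is consistent with Rigid Comprehension at all types and with the necessity of second-order $\ZFC$. On the other hand, Boolean Completeness alone implies that no $\Sigma^1_2$ sentence is contingent, and this fails for $\Sigma^1_3$. Finally, given the necessity of well-ordering, every possible sentence of higher-order arithmetic is forceable. This yields an exact criterion: such a sentence is provably noncontingent just in case it is provably invariant under forcing.

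\bigskip\noindent\textbf{Keywords.} Higher-order logic; Classicism; Mathematical modality; Forcing; Absoluteness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{Naming and Necessity}, Kripke ends a short argument about arithmetic with this verdict:
\begin{quote}
Goldbach's conjecture, then, cannot be contingently true or false; whatever truth-value it has belongs to it by necessity. (Kripke 1980, pp.~36--37)
\end{quote}
His argument runs through the numbers one by one. Each instance of the conjecture is settled by a computation, and there could not have been any further numbers to serve as counterexamples. The verdict is commonly extended to all of pure mathematics, but the argument does not obviously extend with it. The continuum hypothesis ($\CH$) is about real numbers and sets of them, and it is much less clear that there could not have been further reals. Nor does it help to invoke the categoricity of second-order theories, as Kreisel (1967) did in discussing $\CH$. Categoricity compares two structures that exist together, and we need to compare a structure with one that merely could have existed.

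Recent work in higher-order logic has made the issue precise. Its setting is the system \emph{Classicism} of Bacon and Dorr (2024), in which $\nec$ expresses the broadest necessity and the relations of each type form a Boolean algebra under entailment. Two further principles are standardly considered. \emph{Rigid Comprehension} says that every relation is coextensive with one that could neither gain nor lose instances. It implies \emph{Boolean Completeness}, which says that the algebras are complete. Goodsell (2022) derived the noncontingency of first-order arithmetic from Rigid Comprehension, and he later weakened the assumption to countable Boolean completeness (Goodsell 2024).

Bacon (2024) investigates the opposite possibility for set theory. On the view he develops, the universe of sets could have been wider than it is. One version is \emph{Forcing Possibilism}: for any partial order and any collection of its dense subsets, there could have been a filter meeting them all. Another is \emph{Countabilism}: every set could have been countable. Bacon shows that contingency of width is incompatible with $\mathsf{S5}$ for the broadest necessity, and with the Leibniz biconditionals linking possibility to possible worlds. He suggests that the view is nonetheless coherent, but he does not construct a model of it.\footnote{The contingency of analysis is also the subject of Bacon (ms.). We claim no priority for models of contingency in plural or second-order fragments. Our consistency theorem concerns the full type hierarchy, with Rigid Comprehension holding necessarily at every type.}

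This leaves two problems which, as far as we know, have remained open. The first is whether Bacon's theses are consistent. The second is how far Goodsell's theorem extends: which mathematical statements does the logic make noncontingent? We solve both.

For the first, we prove from an inaccessible cardinal that Forcing Possibilism and Countabilism are consistent with the necessity of Rigid Comprehension, of well-ordering at every type, and of second-order $\ZFC$ (Theorem~\ref{thm:con}). In our model, a first-order statement about sets is possible exactly when it is forceable. Kripke models whose worlds are forcing extensions are familiar for weaker languages (Hamkins and L\"owe 2008; Hamkins and Linnebo 2022), and related views have been defended by Scambler (2021) and by Builes and Wilson (2022). The extra difficulty here is to say which \emph{properties} exist at a world. There must be enough of them to interpret formulas that quantify over properties under modal operators. But if there are too many, a generic real will be the extension of one, and second-order Separation will make it a set already. We admit the intensions that are ordinal definable from the world inside a L\'evy collapse, and we use the homogeneity argument of Solovay (1970) to show that these are not too many.\footnote{Restricting intensions by an invariance condition is an old device in higher-order modal logic; see Fine (1977) and Fritz and Goodman (2016).}

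For the second problem, we show that Boolean Completeness implies the noncontingency of every $\Sigma^1_2$ sentence (Theorem~\ref{thm:shoenfield}). This is a modal counterpart of the absoluteness theorem of Shoenfield (1961). It needs no set theory and no choice, and our model shows that it cannot be improved to $\Sigma^1_3$. We then show that the appearance of forcing in the model is unavoidable. If well-ordering is necessary, then every possible sentence of higher-order arithmetic is forced by a complete Boolean algebra that actually exists (Theorem~\ref{thm:forcing}). This result is modeled on Vop\v{e}nka's theorem that every set of ordinals is generic over $\mathrm{HOD}$ (see Jech 2003, Ch.~15). It leads to a characterization of the provably noncontingent sentences in which no modal notion appears (Theorem~\ref{thm:exact}).

The paper is organized as follows. Section~\ref{sec:semantics} describes the models we use, and Section~\ref{sec:logics} the logics and principles at issue. Section~\ref{sec:con} proves the consistency theorem, Section~\ref{sec:abs} treats $\Sigma^1_2$ sentences, and Section~\ref{sec:forcing} relates possibility to forcing. Section~\ref{sec:ref} adapts the model so that the sets can grow in height as well as width. Section~\ref{sec:conclusion} lists some questions that remain.

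\section{Semantics}
\label{sec:semantics}

We begin with the language. We use relational types throughout.

\begin{definition}
The \emph{types} are $e$ and, for any types $\sigma_1,\dots,\sigma_n$ with $n\geq 0$, the \emph{relational type} $(\sigma_1,\dots,\sigma_n)$. There are infinitely many variables of each type. The terms and formulas of $\mathcal{L}$ are generated as follows, subject to the usual typing constraints:
\begin{align*}
a &::= x \mid \lambda\vec{x}.\phi\\
\phi &::= a(a_1,\dots,a_n) \mid a=a \mid \neg\phi \mid (\phi\then\phi) \mid \forall x\phi \mid \nec\phi
\end{align*}
The list $\vec{x}$ may be empty, and $()$ is the type of propositions. The other connectives, $\exists$, and $\pos$ are abbreviations. The language $\mathcal{L}_\in$ adds a constant $\in$ of type $(e,e)$.
\end{definition}

Our models are a special case of the action models of Bacon and Dorr (2024).

\begin{definition}
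A \emph{structure} consists of a preorder $\langle W,\sqsubseteq\rangle$ of worlds, nonempty domains $A^\sigma_w$, and maps $i_{wv}\colon A^\sigma_w\to A^\sigma_v$ for $w\sqsubseteq v$, such that:
\begin{itemize}
\item $i_{ww}$ is the identity, and $i_{vu}\circ i_{wv}=i_{wu}$;
\item if $\sigma=(\sigma_1,\dots,\sigma_n)$, each $R\in A^\sigma_w$ is an \emph{intension at $w$}, that is, a function assigning to each $v\sqsupseteq w$ a set $R(v)\subseteq A^{\sigma_1}_v\times\dots\times A^{\sigma_n}_v$;
\item on relational types, $i_{wv}R$ is the restriction of $R$ to the worlds $u\sqsupseteq v$.
\end{itemize}
We call $R(w)$ the \emph{extension} of $R$, and we call $R$ \emph{constant} if $R(v)=\{i_{wv}\vec{a}\mid\vec{a}\in R(w)\}$ for all $v\sqsupseteq w$. A structure for $\mathcal{L}_\in$ also supplies denotations ${\in_w}$ in $A^{(e,e)}_w$ that commute with the maps.
\end{definition}

The maps need be neither surjective nor injective. So there could have been new entities, and distinct entities could have been identical.

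\begin{definition}
Let $g$ assign to each variable an element of the appropriate domain at $w$. We define denotation and satisfaction together, with the classical clauses for $\neg$ and $\then$:
\begin{itemize}
\item $x^{w,g}=g(x)$;
\item $(\lambda\vec{x}.\phi)^{w,g}$ is the intension $v\mapsto\{\vec{a}\mid v,(i_{wv}\circ g)^{\vec{x}}_{\vec{a}}\Vdash\phi\}$;
\item $w,g\Vdash a(b_1,\dots,b_n)$ iff $\langle b_1^{w,g},\dots,b_n^{w,g}\rangle\in a^{w,g}(w)$;
\item $w,g\Vdash a=b$ iff $a^{w,g}=b^{w,g}$;
\item $w,g\Vdash\forall x\phi$ iff $w,g^x_a\Vdash\phi$ for all $a\in A^\sigma_w$, where $\sigma$ is the type of $x$;
\item $w,g\Vdash\nec\phi$ iff $v,i_{wv}\circ g\Vdash\phi$ for all $v\sqsupseteq w$.
\end{itemize}
A \emph{model} is a structure in which $a^{w,g}\in A^\sigma_w$ for every term $a$ of type $\sigma$, and all $w$ and $g$.
\end{definition}

\section{Higher-Order Modal Logics}
\label{sec:logics}

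\begin{definition}
The logic $\C$ (Classicism) has the following axioms and rules:
\begin{enumerate}
\item all instances of propositional tautologies
\item $\forall x\phi\then\phi[a/x]$
\item $a=a$, and $a=b\then(\phi[a/x]\then\phi[b/x])$
\item $(\lambda\vec{x}.\phi)(\vec{a})\equiv\phi[\vec{a}/\vec{x}]$
\item the $\mathsf{S4}$ axioms for $\nec$
\item $\nec\forall\vec{x}(F(\vec{x})\equiv G(\vec{x}))\then F=G$\label{ax:int}
\item modus ponens and necessitation
\item if $\vdash\psi\then\phi$ and $x$ is not free in $\psi$, then $\vdash\psi\then\forall x\phi$.
\end{enumerate}
For a set of sentences $\mathsf{X}$, the theory $\C+\mathsf{X}$ is the closure of $\C\cup\mathsf{X}$ under modus ponens. We write $\nec\mathsf{X}$ for the set of necessitations of members of $\mathsf{X}$.
\end{definition}

Write $F\leq G$ (``$F$ entails $G$'') for $\nec\forall\vec{x}(F(\vec{x})\then G(\vec{x}))$. By axiom~\ref{ax:int}, the relations of each type form a Boolean algebra under $\leq$, with the operations given by the connectives. A relation is nonzero just in case it is possibly instantiated. Following Bacon and Dorr, we put:
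\[
\Rigid(F) \;:=\; \nec\forall\vec{x}\big(F(\vec{x})\then\nec F(\vec{x})\big)\ \wedge\ \nec\forall G\big(\forall\vec{x}(F(\vec{x})\then\nec G(\vec{x}))\then F\leq G\big).
\]

\begin{definition}
The following principles have one instance for each appropriate type:
\begin{enumerate}
\item Every relation is coextensive with a rigid relation. \hfill ($\RC$)
\item Every class of relations has a least upper bound under $\leq$. \hfill ($\BC$)
\item Some relation well-orders all entities of the type. \hfill ($\WO$)
\end{enumerate}
\end{definition}

Here a ``class'' is just a property, considered only for its extension. Similarly, when reasoning in $\C$, a ``function'' is a total, single-valued relation.\footnote{It matters that $\WO$ is relational. Choice for terms of function type implies $\mathsf{S5}$; see Goodsell and Yli-Vakkuri (2024).} The next proposition collects some known facts (see Bacon and Dorr 2024).

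\begin{proposition}
\label{prop:basic}
\textup{(i)} The theorems of $\C$ hold at every world of every model. \textup{(ii)} In any model, a constant intension satisfies $\Rigid$. \textup{(iii)} $\C+\RC$ proves $\BC$.
\end{proposition}

\begin{proof}
(i) The definitions give $a^{v,i_{wv}\circ g}=i_{wv}(a^{w,g})$. The usual substitution lemma follows by induction, and the axioms and rules are then immediate. In particular, the antecedent of axiom~\ref{ax:int} says that $F$ and $G$ are the same function.

(ii) Let $R$ be constant at $w$, and let $v\sqsupseteq w$. Then $R(u)=i_{vu}[R(v)]$ for all $u\sqsupseteq v$. The inclusion from right to left gives the first conjunct of $\Rigid$, and the converse inclusion gives the second.

(iii) Given a class of relations, let $X$ be rigid and coextensive with it, and put $J=\lambda\vec{x}.\exists F(X(F)\wedge F(\vec{x}))$. If $X(F)$, then $\nec X(F)$, so $F\leq J$. If $U$ is any upper bound, apply the second conjunct of $\Rigid(X)$ to $\lambda F.\forall\vec{x}(F(\vec{x})\then U(\vec{x}))$. This gives $J\leq U$.
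\end{proof}

We next explain how mathematical statements are expressed. Let $s$ abbreviate three variables $D,o,S$, of types $(\tau)$, $\tau$, and $(\tau,\tau)$. The formula $\NN(s)$ says that these form a \emph{natural number structure}: $D(o)$; $S$ is an injection from $D$ into $D$ whose range omits $o$; and any property that holds of $o$ and is preserved by $S$ holds throughout $D$. Addition, multiplication, and order are then definable by recursion. Unless we say otherwise, $\tau=e$. The sentence $\Inf$ is $\exists s\,\NN(s)$.

\begin{definition}
The language of \emph{higher-order arithmetic} has the symbols of first-order arithmetic at level $0$, variables of every finite level, and membership between adjacent levels. To interpret it over $s$, put $\tau_0=\tau$ and $\tau_{k+1}=(\tau_k)$.
\begin{itemize}
\item The entities of \emph{level $0$} are the instances of $D$, and $\approx_0$ is identity.
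\item An entity of type $\tau_{k+1}$ has \emph{level $k+1$} if it does not distinguish between $\approx_k$-equivalent entities of level $k$. Two such entities are $\approx_{k+1}$-equivalent if they apply to the same entities of level $k$.
\end{itemize}
We obtain $\phi^s$ from $\phi$ by restricting each quantifier to its level and reading membership as application. We abbreviate:
\[
\necN\chi := \nec\forall s(\NN(s)\then\chi),\qquad \posN\chi := \pos\exists s(\NN(s)\wedge\chi).
\]
Under these operators we omit the superscript $s$. Elsewhere, an arithmetical sentence $\phi$ stands for $\exists s(\NN(s)\wedge\phi^s)$. We say that $\phi$ is \emph{noncontingent} if $\posN\phi\then\necN\phi$.
\end{definition}

By Dedekind's categoricity argument, $\C$ proves that any two natural number structures, of any types, agree on each sentence of higher-order arithmetic. It also proves that they satisfy full comprehension. Note that $\CH$ is such a sentence.

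Finally, we state the set-theoretic principles, reading the individuals as the sets.\footnote{The wording is ours. We have chosen strong forms of the principles, so that the consistency theorem also covers weaker variants, such as those that allow non-sets or omit choice.}

\begin{definition}
In $\mathcal{L}_\in$, let $\ZFC_2$ be second-order $\ZFC$, and consider:
\begin{enumerate}
\item $\forall a\,\Rigid(\lambda b.\,b\in a)$. \hfill (Rigid Sets)
\item $\forall a\pos(a\text{ is countable})$. \hfill (Countabilism)
\item For every partial order and every set of dense subsets of it, possibly some filter on it meets them all. \hfill (Forcing Possibilism)
\item For each first-order $\psi$: for all $\vec{a}$, $\pos\psi(\vec{a})$ iff some condition in some partial order forces $\psi(\vec{a})$. \hfill (Exact Forcing)
\end{enumerate}
We will be concerned with two theories:
\begin{align*}
\CR &:= \C+\nec\RC+\nec\WO+\nec\Inf,\\
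\CF &:= \CR+\nec\ZFC_2+\nec(\text{Rigid Sets})+\nec(\text{Exact Forcing}).
\end{align*}
\end{definition}

Both theories are closed under necessitation. Since $\ZFC$ proves the corresponding facts about forcing, $\CF$ proves Countabilism, Forcing Possibilism, and $\nec(\pos\CH\wedge\pos\neg\CH)$. By second-order Separation, it also proves that higher-order arithmetic over $\omega$ agrees with its set-theoretic counterpart.

\section{Consistency of Forcing Possibilism}
\label{sec:con}

In this section we construct a model of $\CF$. We need the following properties of the L\'evy collapse (Solovay 1970; Jech 2003, Chs.~15 and 26).

\begin{fact}
\label{fact:levy}
Let $\kappa$ be inaccessible in a transitive model $M$ of $\ZFC$, let $N$ be a generic extension of $M$ by $\mathrm{Col}(\omega,{<}\kappa)$, and let $w\in N$ be a bounded subset of $\kappa$. Then:
\begin{enumerate}
\item $M[w]$ is a generic extension of $M$ by a partial order in $V_\kappa^M$, and $\kappa$ is inaccessible in $M[w]$;
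\item $N$ is a generic extension of $M[w]$ by $\mathrm{Col}(\omega,{<}\kappa)$, so every member of $V_\kappa^{M[w]}$ is countable in $N$;
\item any set in $N$ that is included in $M[w]$, and is definable in $N$ from members of $M[w]$, belongs to $M[w]$.
\end{enumerate}
\end{fact}

Fix an inaccessible $\kappa$ and a set $r\subseteq\kappa$ coding $V_\kappa$, so that $V_\kappa^{L[r]}=V_\kappa$. We work in a generic extension $N$ of $L[r]$ by $\mathrm{Col}(\omega,{<}\kappa)$. This is harmless, since the consistency of a theory is absolute. For a bounded $w\subseteq\kappa$, put $M_w=L[r,w]$, and let $\OD_w$ be the class of sets definable in $N$ from $r$, $w$, and ordinals. Note that $M_w\subseteq\OD_w$.

\begin{definition}
\label{def:S}
The structure $\mathcal{S}$ is given as follows:
\begin{enumerate}
\item $W$ is the set of bounded subsets of $\kappa$, and $w\sqsubseteq v$ iff $w\in M_v$;
\item $A^e_w=V_\kappa^{M_w}$, and the maps at type $e$ are inclusions;
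\item for relational $\sigma$, $A^\sigma_w$ is the set of intensions at $w$ of type $\sigma$ that belong to $\OD_w$;
\item ${\in_w}(v)$ is the membership relation on $A^e_v$.
\end{enumerate}
\end{definition}

This is a recursion on types, and the whole structure is definable from $r$ and $\kappa$. If $w\sqsubseteq v$, then $\OD_w\subseteq\OD_v$, so restriction does map $A^\sigma_w$ into $A^\sigma_v$. At every type we have $A^\sigma_w\subseteq\OD_w$.

\begin{claim}
\label{cl:model}
$\mathcal{S}$ is a model, and $\RC$ and $\WO$ hold at every world.
\end{claim}

\begin{proof}
The intension $(\lambda\vec{x}.\phi)^{w,g}$ is definable from $\mathcal{S}$, $w$, and finitely many values of $g$. All of these are in $\OD_w$, so the intension is in $\OD_w$ too. Hence $\mathcal{S}$ is a model.

Let $X\in\OD_w$ be a relation on some domains at $w$. The constant intension $v\mapsto i_{wv}[X]$ is in $\OD_w$, has extension $X$, and is rigid by Proposition~\ref{prop:basic}. Taking $X=R(w)$ gives $\RC$. Taking $X$ to be the canonical well-ordering of $\OD_w$, restricted to $A^\sigma_w$, gives $\WO$.
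\end{proof}

\begin{claim}
\label{cl:zfc}
$\ZFC_2$, $\Inf$, and Rigid Sets hold at every world.
\end{claim}

\begin{proof}
The extensions of the relations among individuals at $w$ are exactly the relations on $V_\kappa^{M_w}$ that belong to $\OD_w$. By Fact~\ref{fact:levy}(3), these are exactly the ones that belong to $M_w$. As $\kappa$ is inaccessible in $M_w$, $\ZFC_2$ holds at $w$, and $\omega$ witnesses $\Inf$. For $a\in A^e_w$, the term $\lambda b.\,b\in a$ has extension $a$ at every $v\sqsupseteq w$. So it denotes a constant intension.
\end{proof}

\begin{claim}
\label{cl:exact}
Exact Forcing holds at every world.
\end{claim}

\begin{proof}
Let $\psi$ be first-order, and let $\vec{a}\in A^e_w$. Suppose that $\psi(\vec{a})$ holds at $v\sqsupseteq w$. By Fact~\ref{fact:levy}(2), we may apply Fact~\ref{fact:levy}(1) with $M_w$ as the ground model. So $M_v=M_w[G]$, where $G$ is generic for a partial order in $A^e_w$. Then $A^e_v=A^e_w[G]$. By the forcing theorem for $A^e_w$, some condition in $G$ forces $\psi(\vec{a})$.

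Conversely, suppose that in $A^e_w$ a condition $p\in\mathbb{P}$ forces $\psi(\vec{a})$. We may take $\mathbb{P}$ to be an ordering of an ordinal below $\kappa$. Only countably many subsets of $\mathbb{P}$ lie in $M_w$, so $N$ contains an $M_w$-generic filter $G$ with $p\in G$. Let $v$ be a bounded subset of $\kappa$ coding $w$ and $G$. Then $M_v=M_w[G]$, so $v\sqsupseteq w$ and $\psi(\vec{a})$ holds at $v$.
\end{proof}

The individuals at the world $\varnothing$ are the members of the original $V_\kappa$. Claims~\ref{cl:model}--\ref{cl:exact} therefore give the solution to Bacon's problem.

\begin{theorem}
\label{thm:con}
If $\kappa$ is inaccessible, then $\CF$ is consistent, even together with the first-order theory of $V_\kappa$. In particular, Forcing Possibilism, Countabilism, and the contingency of $\CH$ are jointly consistent with Classicism and the necessity of $\RC$, $\WO$, $\ZFC_2$, and Rigid Sets.
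\end{theorem}

Thus the view is compatible with whatever large cardinal hypotheses hold in some such $V_\kappa$. At the other extreme, we may carry out the construction over $L$.

\begin{corollary}
\label{cor:sigma3}
If there is an inaccessible cardinal, it is consistent with $\CF$ that a $\Sigma^1_3$ sentence is contingent.
\end{corollary}

\begin{proof}
``There is a nonconstructible real'' is $\Sigma^1_3$. It is false in $L_\kappa$, and Cohen forcing makes it true.
\end{proof}

\section{Noncontingency of $\Sigma^1_2$ Sentences}
\label{sec:abs}

We now show that no simpler sentence could have served in Corollary~\ref{cor:sigma3}. Throughout this section we reason in $\C+\BC$. We also assume $\pos\Inf$, since otherwise every sentence is trivially noncontingent.

We first need actual entities to stand for the numbers of any possible structure. Put:
\[
0 := \lambda sz.(\NN(s)\wedge z=o),\qquad \mathrm{Suc}(P) := \lambda sz.\exists y(P(s,y)\wedge S(y,z)).
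\]
The \emph{numerals} are the members of the least class that contains $0$ and is closed under $\mathrm{Suc}$. By induction, each numeral $n$ entails $\lambda sz.(\NN(s)\wedge D(z))$ and satisfies $\necN\exists! z\,n(s,z)$. So we may use $\dot{n}$ as a term under $\necN$, with $\chi(\dot{n})$ abbreviating $\exists z(n(s,z)\wedge\chi(z))$.

Since $\pos\Inf$, we have $\mathrm{Suc}(n)\neq 0$. Since $S$ is injective in any natural number structure, axiom~\ref{ax:int} shows that $\mathrm{Suc}$ is injective on numerals. The numerals therefore form a natural number structure, which we call $\mathcal{N}$.

The next two claims are essentially Goodsell's (2024) argument. The first makes Kripke's reasoning precise.

\begin{claim}
\label{cl:omega}
Let $\chi(z)$ be any formula, possibly containing $s$ and other parameters. If $\necN\chi(\dot{n})$ for every numeral $n$, then $\necN\forall z(D(z)\then\chi(z))$.
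\end{claim}

\begin{proof}
Let $J$ be the join of the numerals, and let $J'=\lambda sz.\forall y(S(z,y)\then J(s,y))$. For each numeral $n$ we have $\mathrm{Suc}(n)\leq J$, and so $n\leq J'$. Hence $J\leq J'$. Also $0\leq J$. So necessarily, if $\NN(s)$, then $\lambda z.J(s,z)$ holds of $o$ and is preserved by $S$, and therefore holds throughout $D$. By hypothesis, $\lambda sz.\chi$ is an upper bound of the numerals, so $J$ entails it.
\end{proof}

Given a class $Y$ of numerals with join $K$, write $\dot{Y}$ for $\lambda z.K(s,z)$.

\begin{claim}
\label{cl:arith}
Let $\psi(\vec{x},X)$ be a formula of second-order arithmetic with no set quantifiers. If $\psi(n_1,\dots,n_k,Y)$ holds in $\mathcal{N}$, then $\necN\psi(\dot{n}_1,\dots,\dot{n}_k,\dot{Y})$.
\end{claim}

\begin{proof}
We argue by induction on $\psi$, in negation normal form. True equations $m+n=k$ and $m\cdot n=k$ transfer by induction on $n$ in $\mathcal{N}$, using the recursion equations. If $m<n$, then $n=m+k+1$ for some $k$, so $\necN\dot{m}\neq\dot{n}$. This handles the literals that do not involve $X$. If $Y(n)$, then $n\leq K$. If not, then the complement of $n$ is an upper bound of $Y$, so $K$ entails it. The steps for $\wedge$, $\vee$, and $\exists$ are immediate, and the step for $\forall$ is Claim~\ref{cl:omega}.
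\end{proof}

By Kleene's normal form (Simpson 2009, Lemma V.1.4), every $\Sigma^1_2$ sentence is equivalent, provably in second-order arithmetic, to one of the form
\[
\exists X\,\WF(\prec_X).
\]
Here $m\prec_X n$ is a formula without set quantifiers, and it provably depends only on the restriction of $X$ to the numbers below $m$.\footnote{It says that $m$ codes a node of the tree associated with $X$, and that this node is an immediate extension of the sequence coded by $n$. We use a coding in which the length of a sequence is at most its code.} Call a property \emph{progressive} if it holds of each number whose $\prec_X$-predecessors all have it. Then $\WF(\prec_X)$ says that every progressive property holds of all numbers. The equivalence holds necessarily in every natural number structure, so it suffices to consider sentences of this form.

\begin{proposition}
\label{prop:up}
If $\exists X\,\WF(\prec_X)$ holds in $\mathcal{N}$, then $\necN\exists X\,\WF(\prec_X)$.
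\end{proposition}

\begin{proof}
Let $Y$ be a witness in $\mathcal{N}$. Let $\mathrm{Acc}(z)$ say that $z$ has every property that is progressive for $\prec_{\dot{Y}}$. We prove $\necN\mathrm{Acc}(\dot{n})$ by induction along $\prec_Y$. For each numeral $m$ we have
\[
\necN\big(\dot{m}\prec_{\dot{Y}}\dot{n}\then\mathrm{Acc}(\dot{m})\big).
\]
This follows from the induction hypothesis if $m\prec_Y n$, and from Claim~\ref{cl:arith} otherwise. By Claim~\ref{cl:omega}, necessarily all predecessors of $\dot{n}$ satisfy $\mathrm{Acc}$. So $\necN\mathrm{Acc}(\dot{n})$, completing the induction. Another application of Claim~\ref{cl:omega} gives $\necN\WF(\prec_{\dot{Y}})$.
\end{proof}

The converse is harder. Shoenfield's argument searches for a witness together with an assignment of ordinal ranks to its tree, and it relies on having all the relevant ordinals in hand. We have no such guarantee, since there might have been ordinals that do not actually exist. Instead we use the stages of an inductive definition, carried out in the algebra of relations, to represent every rank that a node could have had.

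\begin{fact}[Bourbaki 1949; Witt 1951]
\label{fact:tower}
Let $\Phi$ be a monotone map on a complete lattice. The least class $\Gamma$ that is closed under $\Phi$ and under joins of subclasses is well-ordered by the lattice order.
\end{fact}

The proof makes no use of choice and goes through in $\C$.\footnote{Induction on $\Gamma$ gives $P\leq\Phi(P)$ for $P\in\Gamma$, and the Bourbaki--Witt lemma then gives $P\leq Q$ or $\Phi(Q)\leq P$ for all $P,Q\in\Gamma$. Given a nonempty subclass of $\Gamma$, let $Q$ be the greatest of its lower bounds in $\Gamma$. If $Q$ were not a member, $\Phi(Q)$ would be another lower bound. Then $\Phi(Q)=Q$ would be the top of $\Gamma$, and so $Q$ would be a member after all.}

\begin{proposition}
\label{prop:down}
If $\posN\exists X\,\WF(\prec_X)$, then $\exists X\,\WF(\prec_X)$ holds in $\mathcal{N}$.
\end{proposition}

\begin{proof}
On the complete algebra of relations of $s$, $X$, and $z$, define the monotone map
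\[
\Phi(P) := \lambda sXz.\forall y\big(D(y)\wedge y\prec_X z\then P(s,X,y)\big).
\]
Let $\Gamma$ be as in Fact~\ref{fact:tower}, and let $P_\infty$ be its join. Then $\Phi(P_\infty)\leq P_\infty$, so $\lambda z.P_\infty(s,X,z)$ is necessarily progressive. For $P\in\Gamma$, put $\Delta_P=\Phi(P)\wedge\neg P$. Informally, $\Delta_P(s,X,z)$ says that $z$ has rank $P$. By hypothesis, the relation
\[
b_0 := \lambda sX.\big(\NN(s)\wedge\WF(\prec_X)\big)
\]
is nonzero.

\begin{claim}
\label{cl:rank}
If $b\leq b_0$ is nonzero and $n$ is a numeral, then $b\wedge\lambda sX.\Delta_P(s,X,\dot{n})$ is nonzero for some $P\in\Gamma$.
\end{claim}

\begin{proof}
The relation $c=\lambda sXz.(b(s,X)\wedge n(s,z))$ is nonzero. It entails $P_\infty$, since $b\leq b_0$. Suppose that $c$ is disjoint from every $\Delta_P$. The members of $\Gamma$ that are disjoint from $c$ are closed under joins. They are also closed under $\Phi$, because $\Phi(P)\leq P\vee\Delta_P$. So $P_\infty$ is disjoint from $c$, a contradiction.
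\end{proof}

By recursion on $\mathcal{N}$, we define nonzero relations $b_0\geq b_1\geq\cdots$, ranks $P_n\in\Gamma$, and a class $Y$ of numerals. Given $b_n$, let $P_n$ be the least member of $\Gamma$ for which
\[
c_n := b_n\wedge\lambda sX.\Delta_{P_n}(s,X,\dot{n})
\]
is nonzero. If $c_n\wedge\lambda sX.X(\dot{n})$ is nonzero, let $b_{n+1}$ be this relation and put $n$ into $Y$. Otherwise let $b_{n+1}=c_n$ and leave $n$ out. In either case, $b_{n+1}$ entails that $X$ and $\dot{Y}$ agree on $\dot{n}$.

Suppose that $m\prec_Y n$, and take $k>m,n$. Apply Claim~\ref{cl:omega} to the formula
\[
\forall X\big(b_k(s,X)\wedge z<\dot{m}\then(X(z)\equiv\dot{Y}(z))\big).
\]
Its instances hold by construction for numerals below $m$, and by Claim~\ref{cl:arith} for the others. So $b_k$ entails that $X$ and $\dot{Y}$ agree below $\dot{m}$. By Claim~\ref{cl:arith} again, $\necN\dot{m}\prec_{\dot{Y}}\dot{n}$, and so $b_k$ entails $\dot{m}\prec_X\dot{n}$.

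Now $b_k\leq c_n$, so $b_k$ entails $\Phi(P_n)(s,X,\dot{n})$, and hence $P_n(s,X,\dot{m})$. Also $b_k\leq c_m$, so $b_k$ entails $\neg P_m(s,X,\dot{m})$. As $b_k$ is nonzero, $P_n\not\leq P_m$. Therefore $P_m<P_n$. Thus $n\mapsto P_n$ is an order-preserving map from $\prec_Y$ into the well-ordering $\Gamma$, and $\prec_Y$ is well-founded.
\end{proof}

Propositions~\ref{prop:up} and~\ref{prop:down} together give the main result of this section.

\begin{theorem}
\label{thm:shoenfield}
For every $\Sigma^1_2$ or $\Pi^1_2$ sentence $\phi$, $\C+\BC$ proves that $\phi$ is noncontingent.
\end{theorem}

The $\Pi^1_2$ case follows because a sentence is noncontingent just in case its negation is. Observe that we used $\BC$ only as an actual truth, and never its necessitation.

\section{Possibility and Forcing}
\label{sec:forcing}

The contingency in $\mathcal{S}$ comes from forcing because we built it that way. In this section we show that, given $\nec\WO$, contingency in higher-order arithmetic can have no other source.

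\subsection{Every Possibility Is Forceable}

We use the standard Boolean-valued interpretation of higher-order arithmetic (cf.\ Scott 1967). It can be defined in type theory for each fixed sentence.

\begin{definition}
\label{def:H}
Let $B$ be a complete Boolean algebra. Let $H_0$ be a natural number structure, with its atomic formulas given the values $0$ and $1$ as usual. Let $H_{k+1}$ consist of the functions $h\colon H_k\to B$ such that $\val{a\approx b}\wedge h(a)\leq h(b)$ for all $a,b\in H_k$, and put:
\[
\val{a\in h}=h(a),\qquad \val{h\approx h'}=\bigwedge_{a\in H_k}\big(h(a)\leftrightarrow h'(a)\big).
\]
Functions are identified when they have the same values. Connectives are evaluated by the Boolean operations, and quantifiers of level $k$ by meets and joins over $H_k$. The resulting value of a sentence $\phi$ is $\val{\phi}^B$.
\end{definition}

In $\ZFC$, $\val{\phi}^B$ is the value of $\phi$ in the Boolean-valued universe $V^B$. So $\val{\phi}^B\neq 0$ says that some condition in $B$ forces $\phi$.

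Fix a bound $n$ on the levels, and reason in $\C+\BC+\nec\WO+\pos\Inf$. Let $p$ abbreviate the variables $s,\lhd_1,\dots,\lhd_n$. Let $\Good(p)$ say that $\NN(s)$ and that each $\lhd_k$ well-orders the entities of type $\tau_k$. Let $B_n$ be the algebra of relations that entail $\lambda p.\Good(p)$. It is complete by $\BC$, and it is nontrivial by $\nec\WO$ and $\pos\Inf$. We will show that this one algebra represents all possibilities up to level $n$.

\begin{definition}
A \emph{$0$-name} is a relation $\lambda pz.(\Good(p)\wedge m(s,z))$, where $m$ is a numeral. For $1\leq k\leq n$, a \emph{$k$-name} is a relation $F$ such that necessarily, for all $p$:
\begin{itemize}
\item if $p$ is good, the entities $a$ with $F(p,a)$ form one $\approx_k$-class of entities of level $k$;
\item if $p$ is not good, there are no such entities.
\end{itemize}
For a formula $\psi$ of higher-order arithmetic and names $\vec{F}$ of the appropriate levels, put:
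\[
|\psi(\vec{F})| := \lambda p.\Big(\Good(p)\wedge\exists\vec{a}\Big(\bigwedge_i F_i(p,a_i)\wedge\psi^s(\vec{a})\Big)\Big).
\]
\end{definition}

Since $\psi^s$ respects the equivalences $\approx_k$, the map $|\cdot|$ commutes with the connectives. The point of including well-orderings in $p$ is that it then commutes with the quantifiers as well.

\begin{claim}
\label{cl:cover}
If $a$ has level $k\leq n$, then $|\exists a\,\psi(a)|$ is the join of the elements $|\psi(F)|$, where $F$ ranges over the $k$-names. Here $\psi$ may contain other names.
\end{claim}

\begin{proof}
It is clearly an upper bound. Let $b\in B_n$ be another. If $k=0$, apply Claim~\ref{cl:omega} to
\[
\forall{\lhd_1}\dots\forall{\lhd_n}\big(\Good(p)\wedge\psi^s(z)\then b(p)\big).
\]
This gives $|\exists a\,\psi(a)|\leq b$.

Suppose that $k\geq 1$, and let $J$ be the join of all $k$-names. We define a further $k$-name $F_0$, using $J$ as a parameter. For good $p$, it picks out the $\approx_k$-class of the $\lhd_k$-least entity $a$ of level $k$ such that $\neg J(p,a)$. If there is no such entity, it picks out the class of the empty property. As $F_0$ is a $k$-name, $F_0\leq J$. So necessarily, for good $p$, there is no least counterexample, and $J(p,a)$ holds for every $a$ of level $k$.

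Now $\lambda pa.(\psi^s(a)\then b(p))$ is an upper bound of the $k$-names, by the choice of $b$. So $J$ entails it. It follows that $|\exists a\,\psi(a)|\leq b$.
\end{proof}

\begin{claim}
\label{cl:full}
Let $k<n$, and let $h$ be a function from $k$-names to $B_n$ such that $|F\approx F'|\wedge h(F)\leq h(F')$ for all $F,F'$. Then there is a $(k+1)$-name $G$ such that $|F\in G|=h(F)$ for all $F$.
\end{claim}

\begin{proof}
Let $K$ be the join of the relations $K_F=\lambda pa.(h(F)(p)\wedge F(p,a))$. Let $K'(p,a)$ say that, if $a$ has level $k$, then $K(p,a')$ for all $a'\approx_k a$ of level $k$. Each $K_F$ entails $K'$, so $K\leq K'$. Hence necessarily, for good $p$, the property $\lambda a.K(p,a)$ has level $k+1$. Let $G$ be the name that picks out its $\approx_{k+1}$-class. Then
\[
|F\in G|=\lambda p.\exists a\big(F(p,a)\wedge K(p,a)\big).
\]
Since $K_F\leq K$, we have $h(F)\leq|F\in G|$. For the converse, the hypothesis on $h$ shows that every $K_{F'}$ entails $\lambda pa.(F(p,a)\then h(F)(p))$. So $K$ entails this too, and $|F\in G|\leq h(F)$.
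\end{proof}

\begin{theorem}
\label{thm:forcing}
Let $\phi$ be a sentence of higher-order arithmetic whose variables have level at most $n$. Then $\C+\BC+\nec\WO+\pos\Inf$ proves:
\[
\posN\phi\ \equiv\ \val{\phi}^{B_n}\neq 0.
\]
\end{theorem}

\begin{proof}
Take $H_0=\mathcal{N}$. We match the $k$-names bijectively with $H_k$, preserving the values of atomic formulas and of $\approx$. For $k=0$, use Claim~\ref{cl:arith}. Given the matching at level $k$, send a $(k+1)$-name $G$ to the function $F\mapsto|F\in G|$. This function lies in $H_{k+1}$, because entities of level $k+1$ respect $\approx_k$. The map is onto by Claim~\ref{cl:full}. By Claim~\ref{cl:cover},
\[
|G\approx G'|=\bigwedge_F\big(|F\in G|\leftrightarrow|F\in G'|\big),
\]
so the value of $\approx$ is preserved. If that value is the top of $B_n$, then $G$ and $G'$ are necessarily coextensive, and hence identical. So the map is injective.

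By induction on formulas, using Claim~\ref{cl:cover} for the quantifiers, we now obtain
\[
\val{\phi}^{B_n}=|\phi|=\lambda p.(\Good(p)\wedge\phi^s).
\]
By $\nec\WO$, this relation is nonzero just in case $\posN\phi$.
\end{proof}

\subsection{An Exact Criterion}

Let $\STT$ be ordinary extensional type theory in the $\nec$-free language, together with $\WO$ and $\Inf$. Let $\mathrm{Force}(\phi)$ say that $\val{\phi}^B\neq 0$ for some complete Boolean algebra $B$ whose elements are individuals. Since $\STT$ places no upper bound on the number of individuals, this is no real restriction on $B$.

\begin{proposition}
\label{prop:suff}
If $\STT\vdash\mathrm{Force}(\phi)\then\phi$, then $\CR\vdash\posN\phi\then\phi$.
\end{proposition}

\begin{proof}
Reason in $\CR$, and assume $\posN\phi$. By Proposition~\ref{prop:basic} and Theorem~\ref{thm:forcing}, $\val{\phi}^{B_n}\neq 0$ for a suitable $n$. Let $\rho$ be the type of the elements of $B_n$.

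We interpret $\STT$ by the method of Gandy (1956). The individuals are the entities of type $\rho$, the relations are the hereditarily extensional relations over them, and identity at higher types is hereditary coextension. The translation of $\WO$ holds, since we can order equivalence classes by their least members. The translation of $\Inf$ holds, since $a\mapsto\lambda p.(o=a)$ injects the original individuals into type $\rho$.

By categoricity, neither the truth of $\phi$ nor the value $\val{\phi}^{B_n}$ depends on which natural number structure is used. So $B_n$ witnesses the translation of $\mathrm{Force}(\phi)$. The translation of $\phi$ follows, and hence so does $\phi$.
\end{proof}

\begin{proposition}
\label{prop:nec}
If $\STT\nvdash\mathrm{Force}(\phi)\then\phi$, then $\CR\nvdash\posN\phi\then\phi$.
\end{proposition}

\begin{proof}
Take a countable Henkin model $M$ of $\STT+\neg\phi$ containing a complete Boolean algebra $B$ with $\val{\phi}^B\neq 0$. Call an ultrafilter on $B$ \emph{generic} if it respects all joins of subsets of $B$ in $M$. By the Rasiowa--Sikorski lemma, every nonzero element of $B$ belongs to one. The worlds of our model will be the generic ultrafilters, which are pairwise incomparable, and a root $*$ below them all.

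\emph{The generic worlds.} Inside $M$, extend Definition~\ref{def:H} to all types. Let $B^e=H_0$. Let $B^{(\sigma_1,\dots,\sigma_m)}$ consist of the functions from $B^{\sigma_1}\times\dots\times B^{\sigma_m}$ to $B$ that respect Boolean-valued equality. Thus $B^{\tau_k}=H_k$. Ignoring $\nec$, each formula $\psi$ has a value $\val{\psi(\vec{b})}$ that is definable in $M$ from its parameters, and $\lambda\vec{x}.\psi$ denotes the function $\vec{b}\mapsto\val{\psi(\vec{b})}$.

At a generic $G$, the individuals are the members of $H_0$. The relations are the sets $h/G=\{\vec{b}/G\mid h(\vec{b})\in G\}$, regarded as intensions on the single world $G$. The usual induction, using genericity for equality and the quantifiers, shows that $\psi(\vec{b}/G)$ holds at $G$ iff $\val{\psi(\vec{b})}\in G$. In particular, every term denotes an element of the appropriate domain at $G$.

Every intension at $G$ is constant, so $\RC$ holds there. Induction in $M$ shows that $H_0$ is a natural number structure at $G$. So $\Inf$ holds at $G$, and $\phi$ holds at $G$ whenever $\val{\phi}^B\in G$.

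For $\WO$, let $\lhd$ well-order $B^\sigma$ in $M$. If $f\colon B^\sigma\to B$ is in $M$ and takes some value in $G$, then by genericity there is a $\lhd$-first $c$ with $f(c)\in G$. So each $b/G$ has a first representative $c$. It is the unique $c$ for which
\[
\val{c=b}\wedge\neg\bigvee_{c'\lhd c}\val{c'=b}\ \in\ G.
\]
Ordering the elements $b/G$ by their first representatives therefore gives a linear order that is represented in $B^{(\sigma,\sigma)}$. A nonempty $h/G$ has a least member, namely $c/G$ for the first $c$ with $h(c)\in G$.

\emph{The root.} Inside $M$, let $E^e$ be the set of individuals. Let $E^{(\sigma_1,\dots,\sigma_m)}$ be the set of pairs $\langle X,h\rangle$, where $X\subseteq E^{\sigma_1}\times\dots\times E^{\sigma_m}$ and $h\in B^{(\sigma_1,\dots,\sigma_m)}$. (Pairs and functions are coded at suitable types.) Put $\pi\langle X,h\rangle=h$, and let $\pi$ send every individual to the zero of $H_0$.

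We take $E^\sigma$ as the domain at $*$, and we put $i_{*G}a=(\pi a)/G$. Here $\langle X,h\rangle$ stands for the intension with extension $X$ at $*$ and $h/G$ at each $G$. Distinct pairs give distinct intensions, since every nonzero element of $B$ lies in a generic ultrafilter.

By a simultaneous induction, satisfaction and denotation at $*$ are definable in $M$ for each formula and term. Only two clauses need comment. First, $\nec\psi(\vec{a})$ holds at $*$ iff $\psi(\vec{a})$ holds at $*$ and $\val{\psi(\pi\vec{a})}=1$. Second, $\lambda\vec{x}.\psi$ denotes the pair consisting of $\{\vec{a}\mid *\Vdash\psi(\vec{a})\}$ and $\vec{b}\mapsto\val{\psi(\vec{b})}$, with $\pi$ applied to any parameters in the latter. This pair belongs to $M$ by comprehension. So the structure is a model.

Given $X$, let $h(\vec{b})=\bigvee_{\vec{a}\in X}\val{\vec{b}=\pi\vec{a}}$. By genericity, $\langle X,h\rangle$ is constant, so $\RC$ holds at $*$. The extensions at $*$ are exactly the relations on the domains $E^\sigma$ that belong to $M$. Hence $\WO$ and $\Inf$ hold at $*$. By induction on $k$, the entities of level $k$ at $*$, taken modulo $\approx_k$, correspond to those of $M$. So $\phi$ fails at $*$. But some generic world contains $\val{\phi}^B$, and so $\CR+\posN\phi+\neg\phi$ holds at $*$.
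\end{proof}

In $\CR$, the noncontingency of $\phi$ is equivalent to the conjunction of $\posN\phi\then\phi$ and $\posN\neg\phi\then\neg\phi$. Applying Propositions~\ref{prop:suff} and~\ref{prop:nec} to both conjuncts, we obtain our criterion.

\begin{theorem}
\label{thm:exact}
For every sentence $\phi$ of higher-order arithmetic, the following are equivalent:
\begin{enumerate}
\item $\CR$ proves that $\phi$ is noncontingent;
\item $\STT$ proves that forcing does not change the truth value of $\phi$, that is,
\[
\STT\vdash(\mathrm{Force}(\phi)\then\phi)\wedge(\mathrm{Force}(\neg\phi)\then\neg\phi).
\]
\end{enumerate}
\end{theorem}

For instance, the full type structure in $L$ over a sufficiently large set satisfies $\STT+\CH+\mathrm{Force}(\neg\CH)$. So $\ZFC$ alone proves that the contingency of $\CH$ is consistent with $\CR$. The same goes for the $\Sigma^1_3$ sentence of Corollary~\ref{cor:sigma3}. Thus the optimality of Theorem~\ref{thm:shoenfield} does not depend on an inaccessible.

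\section{Refinements}
\label{sec:ref}

In $\mathcal{S}$, every world has the same ordinals. Many who accept contingency of width also think that there could have been more ordinals, and indeed that all the actual sets could have formed a set. We can accommodate this too. Consider the following strong principle:
\begin{quote}
\emph{Collapse.} For every rigid property $F$ of individuals, possibly there is a countable set whose members are exactly the $F$s.
\end{quote}

\begin{theorem}
If there is an inaccessible limit of inaccessibles, then $\CR$ is consistent with the necessity of $\ZFC_2$, Rigid Sets, Forcing Possibilism, Countabilism, and Collapse.
\end{theorem}

\begin{proof}
Let $\kappa$ be such a cardinal, and modify Definition~\ref{def:S} as follows. The worlds are the pairs $\langle w,\mu\rangle$, where $w$ is a bounded subset of $\kappa$ and $\mu<\kappa$ is inaccessible in $M_w$. They are ordered coordinatewise. The individuals at $\langle w,\mu\rangle$ are the members of $V_\mu^{M_w}$, and the relations are the intensions in $\OD_w$. Claims~\ref{cl:model} and~\ref{cl:zfc} hold with the same proofs, with $\mu$ in place of $\kappa$. So does the second half of Claim~\ref{cl:exact}, since forcing with a partial order in $V_\mu^{M_w}$ preserves the inaccessibility of $\mu$. This gives Forcing Possibilism and Countabilism.

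For Collapse, let $F$ be rigid at $\langle w,\mu\rangle$, with extension $X$. Let $F'$ be the constant intension with the same extension. The first conjunct of $\Rigid(F)$ gives $F'\leq F$, and the second gives $F\leq F'$. So $F$ has extension $X$ at every later world. By Fact~\ref{fact:levy}(3), $X\in M_w$. Choose $v\sqsupseteq w$ such that $M_v$ contains a bijection between $\omega$ and $\mu$. Then $X$ is countable in $M_v$. By Fact~\ref{fact:levy}(1), some $\mu'$ with $\mu<\mu'<\kappa$ is inaccessible in $M_v$. At $\langle v,\mu'\rangle$, $X$ is a countable set whose members are exactly the $F$s.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Kripke's argument for the necessity of arithmetic extends further than one might have expected. Once the algebras of relations are complete, it reaches every $\Sigma^1_2$ sentence, even though such sentences quantify over reals that need not actually exist. It does not reach $\Sigma^1_3$, and full comprehension at every type does not make $\CH$ noncontingent. Given the necessity of well-ordering, the boundary is exactly the one set theorists know as generic absoluteness.

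None of this shows that $\CH$ \emph{is} contingent. It shows that an argument for its necessity must use premises that go beyond $\CR$, and beyond the necessity of second-order set theory. We close with three questions.

First, Theorems~\ref{thm:forcing} and~\ref{thm:exact} rely on $\nec\WO$, which was used to show that every possible entity has a name. If choice could have failed, one would expect symmetric extensions to take the place of generic ones. We have not proved a criterion for that case.

Second, Proposition~\ref{prop:up} uses only joins of classes of numerals, whereas Proposition~\ref{prop:down} uses joins along a transfinite iteration. We do not know whether the countable completeness that suffices for Goodsell's theorem also suffices for Theorem~\ref{thm:shoenfield}.

Finally, our model of $\CF$ uses an inaccessible cardinal, and we have not determined the exact consistency strength of that theory. In particular, it would be good to know whether $\CF$ is conservative over nonmodal higher-order $\ZFC$. If it is, then accepting contingency of width commits one to no new claims about how the sets actually are.

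\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Bacon, A. (2024). Mathematical modality: An investigation in higher-order logic. \emph{Journal of Philosophical Logic} 53.
\item Bacon, A. (ms.). Could the truths of mathematics have been different? Manuscript.
\item Bacon, A. and C. Dorr (2024). Classicism. In P. Fritz and N. K. Jones (eds.), \emph{Higher-Order Metaphysics}. Oxford University Press.
\item Bourbaki, N. (1949). Sur le th\'eor\`eme de Zorn. \emph{Archiv der Mathematik} 2.
\item Builes, D. and J. M. Wilson (2022). In defense of Countabilism. \emph{Philosophical Studies} 179.
\item Fine, K. (1977). Properties, propositions and sets. \emph{Journal of Philosophical Logic} 6.
\item Fritz, P. and J. Goodman (2016). Higher-order contingentism, part 1: Closure and generation. \emph{Journal of Philosophical Logic} 45.
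\item Gandy, R. O. (1956). On the axiom of extensionality, part I. \emph{Journal of Symbolic Logic} 21.
\item Goodsell, Z. (2022). Arithmetic is determinate. \emph{Journal of Philosophical Logic} 51.
\item Goodsell, Z. (2024). Arithmetic is necessary. \emph{Journal of Philosophical Logic} 53.
\item Goodsell, Z. and J. Yli-Vakkuri (2024). LF: A foundational higher-order logic. arXiv:2401.11050.
\item Hamkins, J. D. and \O. Linnebo (2022). The modal logic of set-theoretic potentialism and the potentialist maximality principles. \emph{Review of Symbolic Logic} 15.
\item Hamkins, J. D. and B. L\"owe (2008). The modal logic of forcing. \emph{Transactions of the American Mathematical Society} 360.
\item Jech, T. (2003). \emph{Set Theory}. Third edition. Springer.
\item Kreisel, G. (1967). Informal rigour and completeness proofs. In I. Lakatos (ed.), \emph{Problems in the Philosophy of Mathematics}. North-Holland.
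\item Kripke, S. (1980). \emph{Naming and Necessity}. Harvard University Press.
\item Scambler, C. (2021). Can all things be counted? \emph{Journal of Philosophical Logic} 50.
\item Scott, D. (1967). A proof of the independence of the continuum hypothesis. \emph{Mathematical Systems Theory} 1.
\item Shoenfield, J. R. (1961). The problem of predicativity. In Y. Bar-Hillel et al. (eds.), \emph{Essays on the Foundations of Mathematics}. Magnes Press.
\item Simpson, S. G. (2009). \emph{Subsystems of Second Order Arithmetic}. Second edition. Cambridge University Press.
\item Solovay, R. M. (1970). A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Annals of Mathematics} 92.
\item Witt, E. (1951). Beweisstudien zum Satz von M. Zorn. \emph{Mathematische Nachrichten} 4.
\end{list}

\end{document}
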